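# Liouville's theorem for iterated integrals of all orders, and the stability problem for elementary functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahu, Seiß and Srinivasan proved that an $n$-fold integral has a commutative unipotent differential Galois group, and they extended Liouville's theorem to $n$-fold integrals for fixed $n$. We treat all $n$ at once, for integrands in any tower of Picard–Vessiot extensions of $C(x)$. For large $n$, the dimension of the group is constant if the integrand is D-finite, and is $n$ minus a constant otherwise. If all the iterated integrals are elementary, then the integrand is D-finite. This solves Chen's problem of deciding whether all iterated integrals of an elementary function are elementary. We also list the possible exponential terms of such functions and give a monodromy criterion for algebraic functions.

## 1. Introduction

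All differential fields have characteristic zero and the same algebraically closed field of constants $C$. An element is *$k$-finite* if a nonzero operator in $k[\partial]$ annihilates it. *D-finite* means $C(x)$-finite, where $x'=1$. Put $\mathcal D=C[x][\partial]$.

Liouville's theorem [Ro] says that $g\in F$ has an integral in an elementary extension of $F$ if and only if
$$g=v'+\sum c_iu_i'/u_i\qquad(v\in F,\ u_i\in F^\times,\ c_i\in C).$$
The $c_i$ can be taken linearly independent over $\mathbb Q$.

An element $g\in F$ is *elementary $n$-integrable* if $\eta^{(n)}=g$ has a solution in an elementary extension of $F$. It is *stable* if this holds for every $n$. ([SSS] says "elementary $\infty$-integrable".)

If $x\in F$ and $w_j'=x^jg$, then
$$\eta_n=\frac1{(n-1)!}\sum_{j<n}(-1)^j\binom{n-1}{j}x^{n-1-j}w_j \tag{1}$$
is an $n$-th integral of $g$. Integration by parts gives $F\langle\eta_n\rangle=F(w_0,\dots,w_{n-1})$. Thus $g$ is elementary $n$-integrable exactly when $x^jg$ is elementary integrable for all $j<n$ (see [Ch, SS]).

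### Previous results

Let $x\in F$. Sahu, Seiß and Srinivasan proved the following.

- **[SSS, Theorem 1.1(ii)]**, refining Roques and Singer [RS]. The fields $F\langle\eta_n\rangle$ are exactly the Picard–Vessiot (PV) extensions with commutative unipotent group. We write this group as $\mathbb G_a^{d_n}$.
- **[SSS, Theorem 1.2 and §4].** An elementary $n$-th integral has the form $f_0+\sum f_i\log u_i$, with $f_0,u_i\in F$ and $f_i\in C[x]$ of degree less than $n$.

These results concern a fixed $n$. They do not say how $d_n$ grows, and they give no finite criterion for stability.

Chen [Ch, §3] posed the problem of deciding whether a given elementary function is stable. He solved it for $r$, $r\log x$ and $re^s$ with $r,s\in\mathbb C(x)$. Chen, Feng, Guo and Lu [CFGL] bounded the orders of iterated integrals of D-finite functions and settled the analogous problem for hyperexponential functions. In [SSS, §5], the elements that can be integrated indefinitely inside $C(x,e^x)$, $C(x,\log x)$ and $C(x^{1/n})$ are determined. To my knowledge the general problem has remained open.

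### New results

A *PV tower* over $k$ is the top field of a finite chain of PV extensions starting at $k$. Call a differential field $F\supseteq k$ *admissible* over $k$ if it lies in a PV tower over $k$. Elementary and Liouvillian extensions are admissible: replace each algebraic step by its Galois closure.

**Theorem 1.** *Let $F$ be admissible over $k$, and suppose $g\in F$ is not $k$-finite. Then*
$$I(g)=\{a\in k:\ ag\text{ is elementary integrable over }F\}$$
*is finite-dimensional over $C$.*

For $k\ne C$ this characterizes $k$-finiteness. Indeed, if $Lg=0$ with $L\neq 0$, then $I(g)$ contains the infinite-dimensional space $L^*(k)$, where $L^*$ is the adjoint.

For $0\neq L\in\mathcal D$ there are an integer $s$ and a polynomial $b\ne0$ such that
$$L^*(x^j)=b(j)x^{j+s}+\text{lower terms}.$$
Let $N(L)$ be the least integer $N\ge\max(1,s)$ such that $b(n-s)\neq0$ for all integers $n\ge N$.

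**Theorem 2.** *Let $F$ be admissible over $C(x)$, and let $g\in F$.*

*(a) If $g$ is not D-finite, there is $\kappa\ge0$ with $d_n=n-\kappa$ for all large $n$. Moreover, $g$ is elementary $n$-integrable for only finitely many $n$.*

*(b) If $Lg=0$ with $0\ne L\in\mathcal D$, then $d_n=d_{N(L)}$ for all $n\ge N(L)$.*

*(c) The following are equivalent:*

1. *$g$ is stable.*
2. *$g$ is annihilated by some $0\ne L\in\mathcal D$ and is elementary $N(L)$-integrable.*
3. *There are $u_1,\dots,u_m\in F^\times$ such that $g$ has iterated integrals of all orders in $F+\sum_i C[x]\log u_i$.*

Part (b) uses the indicial argument of [AH, CFGL]. The new content is (a) and its consequence (c).

**Corollary 3.** *Stability of elementary functions is decidable.*

Here the input is given as for Risch's algorithm [Ri, Br], in an explicit elementary tower over an effective field of constants.

In the next two theorems, $C=\mathbb C$ and $K$ is the algebraic closure of $\mathbb C(x)$. A *logarithmic polynomial* is a polynomial over $K$ in logarithms of elements of $K^\times$.

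**Theorem 4.** *An elementary function $f$ is stable if and only if*
$$f=h+\partial^n(\varphi_1+\dots+\varphi_m)$$
*for some $n,m\geq 0$, where $h$ is a stable logarithmic polynomial and each $\varphi_i$ has one of the forms*

- **(E)** *$p(t)e^t$, where $t\in K$ and $x\in\mathbb C[t]$;*
- **(P)** *$t^c\,p(t,t^{-1},\log t)$, where $t\in K$, $x\in\mathbb C[t,t^{-1}]$ and $c\in\mathbb C\setminus\mathbb Q$.*

*Here $p$ is a polynomial over $\mathbb C$, and $p,t,c$ may depend on $i$.*

For example, $e^{\sqrt x}$ has type (E). The function $e^{\arcsin x}$ has type (P), with $x=(t-t^{-1})/2i$ and $c=-i$.

**Theorem 5.** *Let $f\in K$, let $\Gamma$ be its monodromy group, and let $V$ be the $\mathbb C$-span of its branches. Let $\gamma_a\in\Gamma$ be a local monodromy at $a\in\mathbb P^1$.*

*(a) All iterated integrals of $f$ are elementary if and only if*
$$\sum_{a\in\mathbb P^1}\operatorname{codim}V^{\gamma_a}=2\operatorname{codim}V^\Gamma .$$

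*(b) All iterated integrals of $f$ are algebraic if and only if*
$$\sum_{a\in\mathbb C}\operatorname{codim}V^{\gamma_a}=\operatorname{codim}V^\Gamma$$
*and no Puiseux expansion of $f$ at a point $a\in\mathbb C$ contains a negative integral power of $x-a$.*

For the remaining logarithmic polynomials we obtain the finite test of Theorem 2(c), not an explicit list. Section 6 shows that this case contains the polynomial moment problem. It also shows that admissibility cannot be dropped from Theorems 1 and 2.

## 2. A finiteness property of Picard–Vessiot towers

Differential modules over a field are always finite-dimensional. Consider the following property of an extension $F/k$.

> **(B)** For every differential $F$-module $M$ and every finite-dimensional $k$-subspace $V\subset M$, the set $\{y\in M:\partial y\in V\}$ spans a finite-dimensional $k$-space.

**Proposition 6.** *Every PV tower over $k$ has property (B).*

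For logarithmic and exponential steps, bounds of this kind go back to Risch [Ri] and Singer [Si]. We need three lemmas.

**Lemma 7.** *If $F_2/F_1$ and $F_1/k$ have (B), so does $F_2/k$.*

*Proof.* Given $M$ and $V$, let $Y=\{y:\partial y\in V\}$. Its $F_1$-span $W$ is finite-dimensional. Choose an $F_1$-linear projection $\pi:M\to W$. Then $\pi\partial$ makes $W$ a differential $F_1$-module, and $\pi\partial Y\subset\pi V$. Apply (B) for $F_1/k$. ∎

**Lemma 8.** *Suppose that for every monic $L\in F[\partial]$ and every finite-dimensional $k$-subspace $V\subset F$, the set $\{y\in F:Ly\in V\}$ spans a finite-dimensional $k$-space. Then $F/k$ has (B).*

*Proof.* Let $V\subset M$ be as in (B). For $\phi$ in the dual module $M^*$, choose a monic $L$, of order $r$, with $L\phi=0$. By the Leibniz rule there are fixed $\psi_j\in M^*$ with
$$L(\phi(y))=\sum_{j=1}^r\psi_j(\partial^jy)\qquad(y\in M).$$
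If $\partial y\in V$, each $\partial^jy$ here lies in the finite-dimensional $k$-span of $V,\partial V,\dots,\partial^{r-1}V$. By hypothesis, the values $\phi(y)$ then span a finite-dimensional $k$-space. Now let $\phi$ run through a basis of $M^*$. ∎

Call a valuation $\nu:F^\times\to\mathbb Z$ *controlled* if there is $c\ge0$ such that
$$\nu(y')\ge\nu(y)-c\ \text{ for all }y\neq0,\qquad \nu(y')\le\nu(y)+c\ \text{ whenever }\nu(y)\ne0 .$$

**Lemma 9.** *Let $\nu$ be controlled, let $L\in F[\partial]$ be monic of order $r$, and let $B\in\mathbb Z$. Then $\nu$ is bounded below on $\{y:\nu(Ly)\ge B\}$.*

*Proof.* We first show that if $\nu(y_0),\dots,\nu(y_r)$ differ pairwise by more than $2cr$, then the Wronskian satisfies
$$\nu(W(y_0,\dots,y_r))\le\sum_i\nu(y_i)+c\,r(r+1)/2. \tag{2}$$
This is clear for $r=0$. For $r>0$, use
$$W(y_0,\dots,y_r)=y_0^{r+1}\,W\big((y_1/y_0)',\dots,(y_r/y_0)'\big).$$
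The valuation of $(y_i/y_0)'$ is within $c$ of $\nu(y_i)-\nu(y_0)$. These valuations differ pairwise by more than $2c(r-1)$, so (2) follows by induction.

Suppose the lemma fails. Then we can choose such $y_i$ with $\nu(Ly_i)\ge B$ and
$$\nu(y_r)<\dots<\nu(y_0)<B-cr^2 .$$
Replacing the last row of the Wronskian by $(Ly_i)_i$ does not change the determinant. Expanding it gives
$$\nu(W)\ge B+\sum_i\nu(y_i)-\nu(y_0)-c\,r(r-1)/2 .$$
Together with (2), this gives $\nu(y_0)\ge B-cr^2$, a contradiction. ∎

We also use the following observation. Let $A\supset\mathbb Q$ be a normal noetherian differential domain. Let $\mathfrak p$ be a height-one prime that is not a differential ideal. A uniformizer $\pi$ of $A_\mathfrak p$ then has $\pi'\in A_\mathfrak p^\times$, and
$$y'/y\equiv\nu_\mathfrak p(y)\,\pi'/\pi\pmod{A_\mathfrak p}. \tag{3}$$
So differentiation raises the order of a pole at $\mathfrak p$ by exactly one, and $\nu_\mathfrak p$ is controlled.

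*Proof of Proposition 6.* A linear algebraic group has a subnormal series whose quotients are finite, connected reductive, or $\mathbb G_a$. By the Galois correspondence and Lemma 7, we may assume that $F/k$ is PV with group $G$ of one of these types. The finite case is trivial.

Let $T$ be the PV ring. It is a finitely generated $k$-domain with fraction field $F$, it is differentially simple, and $G$ acts on it rationally. There is an equivariant isomorphism [PS, Theorem 1.28]
$$\bar k\otimes_kT\cong\bar k\otimes_CC[G]. \tag{4}$$
Hence $T$ is smooth, and so normal.

Let $Y=\{y\in F:Ly\in V\}$ as in Lemma 8. A valuation that is trivial on $k$ is bounded below on $V$. If it is also controlled, it is bounded below on $Y$ by Lemma 9.

For all but finitely many height-one primes $\mathfrak p$, the ring $T_\mathfrak p$ contains $V$ and the coefficients of $L$. For these primes, (3) gives $Y\subset T_\mathfrak p$. At the other primes, $\nu_\mathfrak p$ is bounded below on $Y$. By normality, $qY\subset T$ for some $0\ne q\in T$.

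*Case $G=\mathbb G_a$.* Here $T=k[t]$ with $t'\in k$. If $y=at^n(1+a_1t^{-1}+\cdots)$, then
$$y'/y=a'/a+(nt+a_1)'\,t^{-1}+O(t^{-2}).$$
For $n\ne0$ we have $(nt+a_1)'\neq0$, since there are no new constants. So $-\deg_t$ is controlled, with $c=1$. Hence $qY$ has bounded degree.

*Case $G$ connected reductive.* We construct invariant valuations by generic translation, a device from the theory of equivariant embeddings [LV].

A cocharacter $\chi:\mathbb G_m\to G$ grades $T$, and $\partial$ preserves the grading. For $0\ne a\in T$, let $w(a)$ be the top degree of $a$, and put
$$\delta_\chi(a)=\max_{\sigma\in G}w(\sigma a).$$
This is the largest weight of $\chi$ on the finite-dimensional $G$-module generated by $a$. The maximum is attained on a nonempty open subset of $G$. Since $G$ is irreducible and $T$ is a domain, $\delta_\chi(ab)=\delta_\chi(a)+\delta_\chi(b)$.

Thus $-\delta_\chi$ extends to a valuation $\nu$ of $F$ that is trivial on $k$. Since $\delta_\chi(a')\le\delta_\chi(a)$, we have $\nu(y')\ge\nu(y)$ for all $y$.

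Let $y=a/b$ with $a,b\in T$ and $\delta_\chi(a)\ne\delta_\chi(b)$. Choose $\sigma$ attaining both maxima, and let $\alpha,\beta$ be the top components of $\sigma a,\sigma b$. The quotient $\alpha/\beta$ is not fixed by $\chi$, so it is not a constant. Therefore $\alpha'\beta-\alpha\beta'\ne0$. This element is the component of $\sigma(a'b-ab')$ of degree $\delta_\chi(a)+\delta_\chi(b)$. It follows that $\nu(y')=\nu(y)$, so $\nu$ is controlled.

Hence each $\delta_\chi$ is bounded above on $qY$. Apply this to a basis of the cocharacters of a maximal torus, and to their inverses. The $G$-modules generated by elements of $qY$ then have all their weights in one finite set. So $qY$ lies in a finite sum of isotypic components of $T$. By (4), each of these is finite-dimensional over $k$. ∎

## 3. Proofs of Theorems 1 and 2 and Corollary 3

*Proof of Theorem 1.* Enlarging $F$ can only enlarge $I(g)$. So we may assume that $k=F_0\subset\dots\subset F_l=F$ is a PV tower.

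**Step 1: a simple ring.** We construct finitely generated, differentially simple $k$-algebras $A_i$ with fraction field $F_i$, starting from $A_0=k$.

Inverting an element preserves differential simplicity. So we may assume that $A_{i-1}$ contains the coefficients of a linear system defining $F_i$. Let $Z$ be a fundamental matrix and put $A_i=A_{i-1}[Z,1/\det Z]$. A nonzero differential ideal of $A_i$ generates the unit ideal of the PV ring $F_{i-1}A_i$. It therefore meets $A_{i-1}\setminus\{0\}$, and so contains $1$.

Inverting one more element of $A_l$, we get such an algebra $A$ that is normal and contains $g$.

Let $k_1$ be the algebraic closure of $k$ in $F$. It is finite over $k$. The group $A^\times/k_1^\times$ is finitely generated, because it embeds in the free abelian group on the boundary divisors of a normal projective compactification of $\operatorname{Spec}A$. Let $z_1,\dots,z_m$ generate it, and put $\tilde F=F(\log z_1,\dots,\log z_m)$. This is again a PV tower.

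**Step 2: finitely many logarithms suffice.** For $a\in I(g)$, write
$$ag=v'+\sum c_iu_i'/u_i$$
with the $c_i$ linearly independent over $\mathbb Q$. Let $\mathfrak p$ be a height-one prime of $A$.

By (3), a pole of $v$ at $\mathfrak p$ would give $ag$ a pole of order at least two. Since $ag\in A$, we get $v\in A_\mathfrak p$. Then (3) gives $\sum c_i\nu_\mathfrak p(u_i)=0$, so every $\nu_\mathfrak p(u_i)$ is zero. Hence $u_i\in A^\times$.

Consequently there is $y_a\in\tilde F$ with $y_a'\in ag+k_1$. Apply Proposition 6 with $M=\tilde F$ and $V=kg+k_1$. It shows that the $y_a$ span a finite-dimensional $k$-space.

**Step 3: linear independence.** Work in the $k[\partial]$-module $\tilde F/k_1$, where $\partial y_a=ag$. Let $W$ be the $k$-span of the $y_a$ there.

If $g\in W$, then $W$ is closed under $\partial$. Its preimage in $\tilde F$ is then a differential $k$-module containing $g$, so $g$ is $k$-finite. Hence $g\notin W$.

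Let $a_1,\dots,a_n\in I(g)$ be linearly independent over $C$. Suppose that $\sum b_iy_{a_i}=0$ is a shortest nontrivial relation over $k$, normalized so that one $b_i$ equals $1$. Differentiating gives
$$\sum b_i'y_{a_i}+\Big(\sum b_ia_i\Big)g=0 .$$
Since $g\notin W$, both $\sum b_ia_i$ and $\sum b_i'y_{a_i}$ vanish. The second relation is shorter than the original one, so all $b_i$ lie in $C$. The first then contradicts the independence of the $a_i$.

Thus $\dim_CI(g)\le\dim_kW<\infty$. ∎

*Proof of Theorem 2.* Let $P=\{p\in C[x]:pg\in\partial F\}$. The Kolchin–Ostrowski theorem [Ko] says that integrals of elements of $F$ are algebraically dependent over $F$ only if a nontrivial $C$-linear combination of them lies in $F$. Therefore
$$d_n=n-\dim(P\cap C[x]_{<n}).$$

(a) By Theorem 1, $I(g)$ is finite-dimensional, and it contains $P$. Take $\kappa=\dim P$. If $g$ is elementary $n$-integrable, then $C[x]_{<n}\subset I(g)$, so $n\le\dim I(g)$.

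(b) Let $N=N(L)$. Reduction of degrees gives $C[x]=C[x]_{<N}+L^*C[x]$. Since $Lg=0$, integration by parts gives $L^*(p)g\in\partial(\mathcal Dg)$ for all $p\in C[x]$. Hence
$$w_j\in\mathcal Dg+C+\sum_{i<N}Cw_i\qquad\text{for all }j. \tag{5}$$
This proves (b).

(c) Part (a) gives 1 ⇒ 2. For 2 ⇒ 3, apply Liouville's theorem to $w_0,\dots,w_{N-1}$, and then use (5) and (1). The implication 3 ⇒ 1 is clear. ∎

*Proof of Corollary 3.* For $n=0,1,2,\dots$ do the following.

1. Test with Risch's algorithm whether $x^ng$ is elementary integrable. If it is not, then $g$ is not stable, and we stop.
2. Test whether $g,g',\dots,g^{(n)}$ are linearly dependent over $C(x)$. This is linear algebra, since the tower is an explicit finite extension of a rational function field over $C(x)$. If they are dependent, we obtain an annihilator $L\in\mathcal D$. We then decide stability by testing $x^jg$ for $j<N(L)$, and stop.

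If $g$ is D-finite, the procedure stops by the time the second test finds a relation. Otherwise the first test eventually stops it, by Theorem 2(a). ∎

## 4. Algebraic functions

From now on $C=\mathbb C$.

**Lemma 10.** *Let $M$ be a differential $\mathbb C(x)$-module, and let $\Lambda\subset M$ be a $\mathbb C[x]$-submodule that spans $M$. If $m\in M$ is a derivative in $M\otimes\mathbb C((x-a))$ for every $a\in\mathbb C$, then $m\in\partial M+\Lambda$.*

*Proof.* Choose a basis of $M$ inside $\Lambda$. Let $q\in\mathbb C[x]$ be a common denominator of the matrix of $\partial$ and the coordinates of $m$. By the Chinese remainder theorem, there is a vector $y$ with coordinates in $\mathbb C[x,1/q]$ that agrees to high order with a local primitive of $m$ at each root of $q$. Then $m-\partial y$ has polynomial coordinates, so it lies in $\Lambda$. ∎

*Proof of Theorem 5.* Let $E=\mathbb C(X)$ be the splitting field of $f$, where $X$ is a smooth projective curve. Its Galois group is $\Gamma$. Put $X^\circ=X\setminus x^{-1}(\infty)$. For $U=X$ or $X^\circ$, we identify $H^1(U,\mathbb C)$ with the rational forms having no residues on $U$, modulo $dE$.

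The annihilator of $f$ in $\mathbb C\Gamma$ is $\mathbb C\Gamma(1-\varepsilon)$ for an idempotent $\varepsilon$. Thus $\varepsilon f=f$ and $V\cong\mathbb C\Gamma\varepsilon$. For any representation $H$, we have $\varepsilon H\cong\operatorname{Hom}_\Gamma(V,H)$.

Let $S\subset\mathbb P^1$ be a finite set containing $\infty$ and the branch points. The group $\Gamma$ acts freely outside $x^{-1}(S)$. So the equivariant Euler characteristic of $X$ is
$$(2-|S|)[\mathbb C\Gamma]+\sum_{a\in S}\big[\mathbb C[\Gamma/\langle\gamma_a\rangle]\big].$$
For $X^\circ$, omit the term $a=\infty$. Pairing with $V$ gives the Chevalley–Weil formulas
$$\dim\varepsilon H^1(X)=\sum_{a\in\mathbb P^1}\operatorname{codim}V^{\gamma_a}-2\operatorname{codim}V^\Gamma,$$
$$\dim\varepsilon H^1(X^\circ)=\sum_{a\in\mathbb C}\operatorname{codim}V^{\gamma_a}-\operatorname{codim}V^\Gamma .$$
So the equalities in (a) and (b) mean $\varepsilon H^1(X)=0$ and $\varepsilon H^1(X^\circ)=0$, respectively.

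Put $M=\varepsilon E$ and $\Lambda=\mathcal Df\subset M$. By the normal basis theorem,
$$\dim_{\mathbb C(x)}M=\dim\varepsilon\mathbb C\Gamma=\dim V.$$
Every nonzero operator over $\mathbb C(x)$ that annihilates $f$ annihilates $V$, so it has order at least $\dim V$. Hence $\Lambda$ spans $M$. By Lemma 10,
$$\text{if $h\in E$ and $h\,dx$ has no residues on $X^\circ$, then }\ \varepsilon h\in\partial E+\mathcal Df. \tag{6}$$

*(a), necessity.* Let $f$ be stable. Integration by parts shows that every element of $\mathcal Df$ is elementary integrable. Suppose $h\,dx$ has no residues on $X$. By (6),
$$\varepsilon h\,dx=dv+\sum c_i\,du_i/u_i$$
with the $c_i$ linearly independent over $\mathbb Q$. This form has no residues, so each $u_i$ is constant. Thus $\varepsilon H^1(X)=0$.

*(a), sufficiency.* Let $\rho$ be the sum of the primitive central idempotents of the irreducible representations that do not occur in $H^1(X)$. The hypothesis gives $\rho f=f$. Since $H^1(X)$ is defined over $\mathbb Q$, we have $\rho\in\mathbb Q\Gamma$.

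Choose an integer $m>0$ with $m\rho\in\mathbb Z\Gamma$. This element kills $H^1(X)$, hence the tangent space of the Jacobian, hence the Jacobian. So $m\rho D$ is principal for every divisor $D$ of degree zero.

Let $\omega=x^jf\,dx$. Its residue divisor is a $\mathbb C$-linear combination of degree-zero divisors, and is fixed by $\rho$. It therefore equals $\sum c_i\operatorname{div}u_i$ for some $u_i\in E^\times$. The form $\zeta=\omega-\sum c_i\,du_i/u_i$ has no residues, so $\rho\zeta$ is exact. Thus
$$\omega=\rho\omega=\rho\zeta+\sum c_i\,\rho(du_i/u_i)$$
has an elementary integral.

*(b).* By taking traces, all iterated integrals are algebraic exactly when every $x^jf\,dx$ lies in $dE$. The Puiseux condition says exactly that these forms have no residues on $X^\circ$.

If the forms are all exact, the Puiseux condition holds and $\mathcal Df\subset\partial E$. Then (6) gives $\varepsilon H^1(X^\circ)=0$. Conversely, under the two conditions, the forms define classes in $\varepsilon H^1(X^\circ)=0$, so they are exact. ∎

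Related monodromy criteria, for the vanishing of moments along a given curve, appear in [PRY, GP].

## 5. Proof of Theorem 4

The stable functions form a $\mathcal D$-module. In cases (E) and (P) respectively, the spaces $\mathbb C[t]e^t$ and $t^c\mathbb C[t,t^{-1},\log t]$ are closed under multiplication by $dx/dt$ and under integration in $t$. This proves sufficiency.

For necessity we need the following lemma, which is essentially due to Rosenlicht and Singer [RoS]. We include a proof.

**Lemma 11.** *Let $E$ be an elementary extension of $K$, and let $M_0\subset E$ be a differential $\mathbb C(x)$-module. Then*
$$M_0\subset K[\theta_1^{\pm1},\dots,\theta_a^{\pm1},\lambda_1,\dots,\lambda_b],$$
*where the $\theta_i,\lambda_j\in E$ are algebraically independent over $K$, and $\theta_i'/\theta_i$ and $\lambda_j'$ lie in $K$.*

*Proof.* Each transcendental step of the tower gives a pair $u,v$ with $v'=u'/u$. The corresponding forms $dv-du/u$ are a basis of $\Omega_{E/K}$. They are closed, and the Lie derivative along $\partial$ kills them. So the dual derivations $D_i$ commute with one another and with $\partial$. Their common kernel is $K$.

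Take a nonzero operator over $K$ that annihilates a basis of $M_0$. Let $Z$ be the Wronskian matrix of a basis of its solutions in $E$. The $D_i$ preserve this solution space, so $D_iZ=ZB_i$ with constant matrices $B_i$. Hence the $D_i$ kill $Z'Z^{-1}$, which therefore has entries in $K$. So $K(Z)/K$ is PV, and its group $G$ is connected.

The Lie algebra of $G$ consists of the $K$-derivations of $K(Z)$ that commute with $\partial$ [PS, Proposition 1.27]. The restrictions of the $D_i$ lie in it. Over $E$ they span $\operatorname{Der}_K(K(Z),E)$, which has dimension $\dim G$. So they span $\operatorname{Lie}G$, and $G$ is commutative. Thus $G\cong\mathbb G_m^a\times\mathbb G_a^b$. By (4), the PV ring has the stated form. ∎

Let $f$ be a stable elementary function.

**Step 1: separating the exponentials.** By Theorem 2, (5) and (1), all derivatives and iterated integrals of $f$ lie in one module $M_0$ as in Lemma 11.

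The ring in that lemma is the direct sum of the $\partial$-stable spaces $\theta K[\lambda]$, where $\theta$ runs over the Laurent monomials in the $\theta_i$. So each component of $f$ has iterated integrals of all orders in the corresponding projection of $M_0$. The component $h$ for $\theta=1$ is stable. It is a logarithmic polynomial, by Liouville's theorem applied to the $\lambda_j$.

Fix a nonzero component $\varphi\in\theta K[\lambda]$ with $\theta\neq1$. On this space $\partial$ is injective, so $\partial^j\varphi$ is well defined for all $j\in\mathbb Z$. Let $M$ be the $\mathbb C(x)$-span of these elements, and let $\Lambda$ be their $\mathbb C[x]$-span. Then $M$ is finite-dimensional, and $\Lambda\subset\partial M$ by integration by parts. Lemma 10 gives:
$$\text{an element of $M$ that is formally a derivative at every $a\in\mathbb C$ lies in }\partial M. \tag{7}$$

**Step 2: the curve attached to $\theta$.** The set $H=\{u'/u:u\in K^\times\}$ is a $\mathbb Q$-subspace of $K$. Let $k_0$ be the fixed field of the stabilizer of the class $\theta'/\theta+H$ in $\operatorname{Gal}(K/\mathbb C(x))$. It is finite over $\mathbb C(x)$.

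Averaging over a finite orbit shows that the class has a representative in $k_0$. This representative has an elementary integral, namely $\log(u\theta)$ for some $u\in K^\times$. Apply Liouville's theorem over $k_0$, and discard the terms that lie in $H$. After multiplying $\theta$ by an element of $K^\times$, we get
$$\theta'/\theta=v'+\sum c_iu_i'/u_i,$$
where $v,u_i\in k_0$ and $1,c_1,c_2,\dots$ are linearly independent over $\mathbb Q$.

We claim that $M$ is a $k_0$-vector space. Choose a finite Galois extension $k_2$ of $\mathbb C(x)$, containing $k_0$ and the $\lambda_j'$, and an integer $d$, such that
$$M\subset\tilde M=\theta\,k_2[\lambda]_{\le d}.$$
As $\tau$ runs over the $\mathbb C(x)$-embeddings $k_0\to K$, we have
$$K\otimes_{\mathbb C(x)}\tilde M=\bigoplus_\tau K\otimes_{k_0,\tau}\tilde M .$$
Every composition factor of the $\tau$-summand is the rank-one module with class $\tau(\theta'/\theta)+H$. These classes are distinct, by the definition of $k_0$. So the differential submodule $K\otimes M$ is the direct sum of its intersections with the summands. It is therefore stable under $K\otimes k_0$, which proves the claim.

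**Step 3: an index count.** Write $k_0=\mathbb C(X)$, with $X$ smooth and projective of genus $g_X$, and put $r=\dim_{k_0}M$. Let $\Sigma\subset X$ consist of the poles of $x$, the poles of $v$, and the zeros and poles of the $u_i$.

For $p\in X$, let $\hat M_p$ be the completion of $M$, and let $h_p\le r$ be the dimension of the kernel of $\partial$ on it. By the formal classification of differential modules [PS, Chapter 3], the cokernel also has dimension $h_p$.

The module $M_1=\theta^{-1}M$ is a submodule of an iterated extension of copies of $k_2$. So it is regular singular, with rational exponents, at every point. Two facts follow.

- The irregularity of $M$ at $p$ is $r$ times the pole order of $v$ at $p$.
- If $p\in\Sigma$ is not a pole of $x$, then $h_p=0$. Indeed, either all slopes at $p$ are positive or all exponents at $p$ are irrational.

Choose a basis of $M$. Let $S\supset\Sigma$ be a finite set containing the zeros of $dx$ and the poles of the matrix of $\partial$. Put $U=X\setminus S$ and $M_U=\mathcal O(U)^r$. Deligne's index formula [De, II.6.21] states that $\partial$ on $M_U$ satisfies
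$$\dim\operatorname{coker}\partial-\dim\ker\partial=r(2g_X-2+|S|)+\sum_{p\in S}\operatorname{Irr}_pM .$$
Here the kernel is zero, and the last sum equals $r\deg v$, where $\deg v$ is the degree of the polar divisor.

We claim that the map
$$M_U/\partial M_U\longrightarrow\bigoplus_{p\in S,\ x(p)\ne\infty}\hat M_p/\partial\hat M_p$$
is injective. An element of $M_U$ is always a formal derivative at the points of $U$. If it maps to zero, then by (7) it equals $\partial y$ for some $y\in M$. Since $\partial y$ has no poles on $U$, neither does $y$. This proves the claim.

Comparing dimensions gives
$$r\,\big(2g_X-2+|\Sigma|+\deg v\big)+\sum_{p\in S\setminus\Sigma}(r-h_p)\le0. \tag{8}$$

**Step 4: the two cases.** Since $\theta\notin K$, either $v$ or some $u_i$ is nonconstant. In both cases $|\Sigma|+\deg v\ge2$. So (8) forces
$$g_X=0,\qquad|\Sigma|+\deg v=2,\qquad h_p=r\ \text{ for all }p\notin\Sigma.$$
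The form $d\theta/\theta$ is regular outside $\Sigma$, so $M_1$ has trivial local monodromy there. Recall that a regular singular module is determined by its monodromy [De].

*Suppose $v$ is nonconstant.* Then $t=v$ is a coordinate on $X=\mathbb P^1$, and $\Sigma=\{\infty\}$. So $x\in\mathbb C[t]$, the $u_i$ are constant, and $\theta=e^t$. The module $M_1$ has trivial monodromy, so it is spanned by constants. Thus $M=\mathbb C(t)e^t$.

*Suppose $v$ is constant.* Choose a coordinate $t$ with $\Sigma=\{0,\infty\}$. Then $x\in\mathbb C[t,t^{-1}]$, the $u_i$ are monomials, and $\theta=t^c$ with $c\notin\mathbb Q$. The module $M_1$ has a basis on which $t\,d/dt$ acts by a constant matrix with rational eigenvalues. After replacing $t$ by a root of $t$ and rescaling $c$, we get $M\subset t^c\,\mathbb C(t)[\log t]$.

**Step 5: removing poles.** Write each $y\in M$ as $\theta\sum_j r_j(t)(\log t)^j$. In the first case only $j=0$ occurs. Let $p$ be a finite point of the $t$-line, with $p\ne0$ in the second case. Define the pole order of $y$ at $p$ to be the largest pole order of the $r_j$.

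If this order is positive, then $\partial=(dx/dt)^{-1}\,d/dt$ raises it by at least one, because $dx/dt$ is regular at $p$. Take $n$ at least as large as every pole order of $\varphi$. Then $\partial^{-n}\varphi$ has no such poles, so it has the form (E) or (P). Choosing one $n$ for all components of $f$ completes the proof. ∎

## 6. Two examples

**Admissibility cannot be dropped.** Let $t$ be the Lambert function, defined by $x=te^t$, and let $F=\mathbb C(t,e^t)=\mathbb C(x,t)$. Since $dx=(1+t)e^t\,dt$, the ring $\mathbb C[t,e^t]$ is closed under integration in $x$. So $g=t$ is stable, and $d_n=0$ for all $n$.

On the other hand, $t'=t/(x(1+t))$. As a rational function of $t$ over $\mathbb C(x)$, the derivative $t^{(n)}$ therefore has a pole of order $2n-1$ at $t=-1$ for each $n\ge1$. Hence $t$ is not D-finite.

**Logarithmic polynomials contain the moment problem.** Let $P,q\in\mathbb C[t]$ with $P$ nonconstant, and let $a\ne b$ be complex numbers. Put
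$$x=P(t),\qquad \ell=\log\frac{t-a}{t-b},\qquad f=\frac{q(t)\,\ell^2}{dP/dt},\qquad Q_j=\int_a^tP^jq\,dt .$$
Then $x^jf\,dx=d(Q_j\ell^2)-2Q_j\ell\,d\ell$. Modulo forms with elementary integrals, this equals
$$2Q_j(b)\,\frac{\log(t-a)}{t-b}\,dt .$$
The dilogarithm is not elementary. So $f$ is stable if and only if $\int_a^bP^jq\,dt=0$ for all $j\ge0$. Describing these pairs $(P,q)$ is the polynomial moment problem, solved by Pakovich and Muzychuk [PM].
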